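\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\MN}{{\mathcal N}}
\newcommand{\MH}{{\mathcal H}}
\newcommand{\MS}{{\mathcal S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Three Flows Kowalevski Gyrostat in Two Fields as the Full
Genus Three Jacobi's Inversion Problem on a Plane Quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kowalevski gyrostat in two constant fields has three commuting flows with
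Lax pairs in the Sp(4,$\mathbb{R}$) Lie algebra. We show that these flows form
the full genus three Jacobi's inversion problem on an explicit smooth plane
quartic. The Jacobian of the quartic is a double cover of the complex invariant
torus, and this torus is a double cover of the Prym variety of the spectral
curve. This supplies a Jacobian asked for by Fedorov, Garc\'ia-Naranjo and
Naranjo, and corrects their conjecture that the torus is the Prym variety
itself. We also prove that, for very general parameters and constants of motion,
the torus is not isogenous to any hyperelliptic Jacobian. Hence the quartic
cannot be replaced by a hyperelliptic curve of genus three.
\end{abstract}

\section{Introduction}

When a non-linear system is known to be integrable, it remains to ask which
functions solve it. The classical form of an answer is a Jacobi's inversion
problem on a curve whose genus equals the number of degrees of freedom. The model
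is the Kowalevski top~\cite{Kowalevski}, whose motion is given by
\[
\frac{\dd s_1}{\sqrt{f_5(s_1)}}+\frac{\dd s_2}{\sqrt{f_5(s_2)}}=0,\qquad
\frac{s_1\dd s_1}{\sqrt{f_5(s_1)}}+\frac{s_2\dd s_2}{\sqrt{f_5(s_2)}}=i\,\dd t,
\]
with a quintic $f_5$. The relation of this curve to the complex invariant torus
was explained in~\cite{Adler,Horozov}. Hayashi, Shigemoto and
Tsukioka~\cite{HST} included the second flow, whose time fills the right-hand
side of the first equation. They obtained the full genus two inversion problem,
and wrote Lax pairs for both flows in the Sp(4,$\mathbb{R}$) Lie algebra. A
version in Kolossoff variables has appeared recently~\cite{Shigemoto}.

The top is a special case of a larger system with the same Lie algebra. One can
add a second constant field~\cite{Bogoyavlensky} and a rotor~\cite{Yehia}. The
resulting gyrostat has three degrees of freedom and no continuous spatial
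symmetry. Its Lax pair, its integrability and its linearization by means of a
genus four curve are due to Bobenko, Reyman and
Semenov-Tian-Shansky~\cite{RS,BRS}. Quadratures are known for the gyrostat in one
field~\cite{Komarov,Marikhin}, and on certain four-dimensional invariant
submanifolds of the top in two fields~\cite{KS,Kharlamov1}. Fedorov,
Garc\'ia-Naranjo and Naranjo~\cite{FGN} derived the genus two curves of the cases
which reduce to two degrees of freedom. For the general case they conjectured
that the complex torus is the three-dimensional Prym variety $P$ of the genus
four curve. They also posed the problem of describing principally polarized tori
isogenous to $P$ as Jacobians of genus three curves.

In this paper we treat the general case, with two unequal fields and a rotor. We
will write down a plane quartic $\MK$ and show that the three flows become the
full Jacobi's inversion problem on $\MK$, with explicit constants. All the
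dynamical variables are rational symmetric functions of the three points, and the
complex torus $A$ lies in a chain of double covers
$\Jac(\MK)\to A\to P$ (Theorem~\ref{thm1}). Next we will show that, for very
general parameters, $A$ is not isomorphic to $P$ and is not isogenous to a
hyperelliptic Jacobian (Theorem~\ref{thm2}).

The mere existence of a Jacobian isogenous to $P$ is to be expected in dimension
three. One such isogeny, coming from a construction of Del Centina and Recillas,
is described in~\cite{Marcucci}. Our quartic is obtained by applying the
classical construction of Milne and Recillas~\cite{Recillas}, in the form given
by Bruin and Sert\"oz~\cite{Bruin}, to a curve whose branch points are glued in
pairs as in Beauville~\cite{Beauville1}. We verify this singular case directly.
What is new is the curve for the gyrostat, its exact relation to the phase space
and to the three times, and the non-existence theorem.

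\section{Lax pairs for three flows Kowalevski gyrostat and its complex torus}

\subsection{Review of the gyrostat in two fields}

Let $\omega$ be the angular velocity, $\alpha$ and $\beta$ the two fields in the
body frame, and $\rho$ the constant momentum of the rotor. The angular momentum
is $M=(2\omega_1,2\omega_2,\omega_3+\rho)$. A function $\MH$ generates the flow
\begin{equation}
\dot M=M\times\Omega+\alpha\times\frac{\partial\MH}{\partial\alpha}
+\beta\times\frac{\partial\MH}{\partial\beta},\quad
\dot\alpha=\alpha\times\Omega,\quad \dot\beta=\beta\times\Omega,\qquad
\Omega=\frac{\partial\MH}{\partial M}.
\label{ham}
\end{equation}
The physical motion is generated by
$H=\omega_1^2+\omega_2^2+\frac12\omega_3^2-\alpha_1-\beta_2$. After a constant
rotation of the pair $(\alpha,\beta)$ and of the equatorial axes, we may
take~\cite{Kharlamov2}
\begin{equation}
\alpha\cdot\alpha=a^2,\qquad \beta\cdot\beta=b^2,\qquad \alpha\cdot\beta=0 .
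\label{leaf}
\end{equation}
Throughout the paper the variables are complex, and we assume
\begin{equation}
ab\,(a^2-b^2)\,\rho\neq0 .
\label{general}
\end{equation}
The phase space (\ref{leaf}) is then a six-dimensional symplectic manifold.

As in~\cite{Kharlamov2}, we put $p=\omega_1+i\omega_2$, $q=\omega_1-i\omega_2$ and
\[
x_{1,2}=(\alpha_1-\beta_2)\pm i(\alpha_2+\beta_1),\quad
y_{1,2}=(\alpha_1+\beta_2)\pm i(\alpha_2-\beta_1),\quad
z_{1,2}=\alpha_3\pm i\beta_3 .
\]
With $\mathbf j=(0,1)^T$ and $J=\mathbf j\,\mathbf j^T$, the Lax matrix
of~\cite{RS,BRS} takes the form
\begin{gather}
L=\begin{pmatrix} m& \lambda^{-1}S_++\lambda J\\
\lambda^{-1}S_-+\lambda J&-m^T\end{pmatrix},
\label{L}\\
m=\begin{pmatrix}-\rho&q\\p&\omega_3\end{pmatrix},\quad
S_+=\begin{pmatrix}x_2&z_2\\z_2&-y_1\end{pmatrix},\quad
S_-=\begin{pmatrix}x_1&z_1\\z_1&-y_2\end{pmatrix}.\notag
\end{gather}
We have $\det S_\pm=b^2-a^2$ and $\tr S_+S_-=2(a^2+b^2)$. Putting
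$u=\lambda^{-2}$ and $w=\mu^2$, we obtain
\begin{align}
F(u,w)&=u\det(L-\mu)=uw^2-f_2(u)\,w+f_3(u),\label{F}\\
f_2(u)&=2(a^2+b^2)u^2+(2H+\rho^2)u+1,\notag\\
f_3(u)&=(a^2-b^2)^2u^3+I_2u^2+I_1u+\rho^2,\notag
\end{align}
where
\begin{align*}
I_1&=(pq+\rho\omega_3)^2+x_1x_2+p^2x_2+q^2x_1+2\rho(pz_2+qz_1)-\rho^2(y_1+y_2),\\
I_2&=\tr\big((\adj m)S_+(\adj m)^TS_-\big)-(a^2-b^2)(x_1+x_2).
\end{align*}
The functions $H,I_1,I_2$ are independent and in involution~\cite{BRS}. We denote
the times of their flows by $t,r_1,r_2$. In the limit $\beta=0$, $\rho=0$,
$\alpha=c_0\gamma$, the function $I_1=(p^2+x_1)(q^2+x_2)$ is Kowalevski's
integral, and $t$ and $r=2c_0r_1$ are the two times of~\cite{HST}.

\subsection{Lax pairs of the three flows}

We use the standard gradient construction of~\cite{RS,BRS}, and check it because
we need the exact constants. For $\MH=H$ and $\MH=I_k$ $(k=1,2)$ we take,
respectively,
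\begin{equation}
N=L,\qquad N=2u^{1-k}\adj L=2u^{-k}\big(f_2(u)L-uL^3\big).
\label{N}
\end{equation}
In each case $N=\sum_jN_j\lambda^j$ commutes with $L=\sum_jL_j\lambda^j$, and
$\dd\MH$ is the coefficient of $\lambda^0$ in $\frac12\tr(N\,\dd L)$. We can write
$N_0=\diag(n,-n^T)$ and
$N_1=\left(\begin{smallmatrix}0&n_+\\n_-&0\end{smallmatrix}\right)$ with
symmetric $n_\pm$, so that
\begin{equation}
\dd\MH=\tr(n\,\dd m)+\tfrac12\tr(n_+\dd S_-+n_-\dd S_+).
\label{dH}
\end{equation}
Let $N_{\ge0}$ and $N_{<0}$ be the parts of $N$ with non-negative and negative
powers of $\lambda$, and let $Z=\diag(1,0,-1,0)$. Then Eq.(\ref{ham}) is
equivalent to
\begin{equation}
\dot L=i[B,L]=i[B^-,L],\qquad
B=\tfrac12\big((\tr n)Z-N_{\ge0}\big),\quad B^-=B+\tfrac12N .
\label{lax}
\end{equation}

To see this, associate with a vector $\Omega$ the matrix
\[
\widehat\Omega=\frac12\begin{pmatrix}\Omega_3&-\Omega_1+i\Omega_2\\
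-\Omega_1-i\Omega_2&-\Omega_3\end{pmatrix}.
\]
The equations $\dot\alpha=\alpha\times\Omega$, $\dot\beta=\beta\times\Omega$ read
\begin{equation}
\dot S_+=i(\widehat\Omega S_++S_+\widehat\Omega^T),\qquad
\dot S_-=-i(\widehat\Omega^TS_-+S_-\widehat\Omega).
\label{rot}
\end{equation}
Since $[Z,L_1]=0$, the two forms of the commutator in Eq.(\ref{lax}) show that
it contains only $\lambda^{-1}$ and $\lambda^0$. The second form shows that its
$(1,1)$ entry vanishes. By Eq.(\ref{dH}), the upper left block of $B|_{\lambda=0}$
is $\widehat\Omega$ with $\Omega=\partial\MH/\partial M$. Thus the order
$\lambda^{-1}$ gives Eq.(\ref{rot}), and the order $\lambda^0$ gives
$\dot m=i[\widehat\Omega,m]-\frac i2(n_+S_--S_+n_-)$. The traceless part of $m$ is
$-\widehat M$, so the first term contributes $M\times\Omega$ to $\dot M$. For a
constant vector $v$ we have $v\cdot M=-2\tr(\widehat v m)$, so the second term
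contributes $i\tr\big(\widehat v(n_+S_--S_+n_-)\big)$ to $v\cdot\dot M$. By
Eqs.(\ref{dH}) and (\ref{rot}), this equals
$-(\alpha\times v)\cdot\partial\MH/\partial\alpha
-(\beta\times v)\cdot\partial\MH/\partial\beta$, as required.

All three operators $B$ are polynomial in the dynamical variables. For real
variables and imaginary $\lambda$, the matrices $iL$ and $iB$ have the form
$\left(\begin{smallmatrix}\mathsf A&\mathsf B\\
\bar{\mathsf B}&\bar{\mathsf A}\end{smallmatrix}\right)$ with anti-Hermitian
$\mathsf A$ and symmetric $\mathsf B$. This is the usual complex realization of
the Sp(4,$\mathbb{R}$) Lie algebra.

\subsection{Motion of four points on the spectral curve}

Let $\MM$ be a non-empty level set of $H,I_1,I_2$ such that
\begin{equation}
f_3(u)\ \text{ and }\ f_4(u)=f_2(u)^2-4uf_3(u)=16a^2b^2u^4+\cdots+1
\ \text{ have simple roots.}
\label{G1}
\end{equation}
For fixed $a,b,\rho$, the two middle coefficients of $f_3$ can be chosen freely,
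and so can the three middle coefficients of $f_4$. Hence a general level
satisfies (\ref{G1}).

The plane cubic $E:F(u,w)=0$ is then smooth. The curve $C:F(u,\mu^2)=0$,
completed by three points over $\mu=\infty$, is also smooth. These points are
$c_\pm$, where $w/u=(a\pm b)^2$, and $c_\infty$, where $u=0$ and $uw=1$. The
double cover $\pi:C\to E$ has the involution $\sigma:\mu\mapsto-\mu$. It is
ramified at the six points over $\mu=0,\infty$, so $C$ has genus four. The Prym
variety $P=\ker(1+\sigma)\subset\Jac(C)$ is connected and three-dimensional, and
the theta divisor of $C$ induces on it a polarization of type
$(1,1,2)$~\cite{Mumford}. The $\sigma$-odd holomorphic differentials have the
basis $(1,u,w)\,\dd u/(\mu F_w)$.

We write an eigenvector of $L$ as $(\varphi,\lambda^{-1}\chi)$ with
$\varphi,\chi\in\C^2$, and put $\theta=\varphi_2/u$. The eigenvalue equation
becomes
\begin{equation}
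S_-\varphi=(\mu+m^T)\chi-\theta\,\mathbf j,\qquad
(\mu-m)\varphi=(J+uS_+)\chi,\qquad \varphi_2=u\theta .
\label{eig}
\end{equation}
Eliminating $\varphi$, we obtain $R\Psi=0$ for $\Psi=(\chi_1,\chi_2,\theta)^T$,
where
\begin{equation}
R(u,\mu)=\begin{pmatrix}
(m-\mu)S_-^{-1}(\mu+m^T)+J+uS_+&\ (\mu-m)S_-^{-1}\mathbf j\\[2pt]
-\mathbf j^TS_-^{-1}(\mu+m^T)&\ \mathbf j^TS_-^{-1}\mathbf j+u\end{pmatrix}.
\label{R}
\end{equation}
(For the classical top, a $3\times3$ Lax matrix was given in~\cite{Haine}.) We
have $R(u,-\mu)=R(u,\mu)^T$. Also $(b^2-a^2)\det R=F$, since both sides are cubics
in $u$ with the same roots and leading coefficient. We write
$R=D\,(u-T(\mu))$ with $D=\diag(S_+,1)$. The matrix $T$ is quadratic in $\mu$. Its
leading coefficient $\diag\big((S_-S_+)^{-1},0\big)$ has the distinct eigenvalues
$(a\pm b)^{-2}$ and $0$.

Let $\MN$ be the dual of the line bundle on $C$ spanned by $\Psi$. Since $C$ is
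smooth, $\adj R$ has rank one at each finite point of $C$, and $\mu^{-4}\adj R$
has rank one over $\mu=\infty$. At a point $c$, its columns are multiples of
$\Psi(c)$ and its rows are multiples of $\Psi(\sigma c)^T$. Thus $\adj R$ gives an
isomorphism
\begin{equation}
\MN\otimes\sigma^*\MN\cong\mu^*\mathcal O_{\PP^1}(4),
\label{prym}
\end{equation}
and $\deg\MN=6$.

Near $c_\infty$ we can take $\theta=1$ and $\chi=O(\mu^{-1})$. Eq.(\ref{eig}) then
gives $\varphi=O(\mu^{-2})$ and $\mu\chi=\mathbf j+O(\mu^{-1})$. The section
$\chi_1$ of $\MN$ is not identically zero, because the eigenvectors of $T(\mu)$
span $\C^3$ for general $\mu$. Its divisor therefore has the form
$2c_\infty+c_1+c_2+c_3+c_4$. At a general point of the phase space, the points
$c_j=(u_j,\mu_j)$ are found by putting $\chi=\mathbf j$ in Eq.(\ref{eig}):
\begin{equation}
\begin{aligned}
&x_1\varphi_1+z_1\varphi_2=p,&&
(\mu+\rho)\varphi_1-q\varphi_2=uz_2,\\
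&(\mu-\omega_3)\varphi_2-p\varphi_1=1-uy_1,\qquad&&
\varphi_2=u(\mu+\omega_3-z_1\varphi_1+y_2\varphi_2).
\end{aligned}
\label{four}
\end{equation}
The first three equations are linear in $\varphi_1,\varphi_2,u$, and the last one
then becomes a quartic equation for $\mu$.

Now let the point of $\MM$ move along one of the flows. Choose $\Psi$ locally
holomorphic and non-vanishing, and let $\psi=(\varphi,\lambda^{-1}\chi)$. By
Eq.(\ref{lax}),
\[
\dot\psi-iB\psi=\zeta\psi,\qquad
\dot\psi-iB^-\psi=\big(\zeta-\tfrac i2\nu\big)\psi ,
\]
where $\zeta$ is a local meromorphic function and $\nu$ is the eigenvalue of $N$.
We have $\nu=\mu$ for $H$, and $\nu=2u^{-k}f_3(u)/\mu$ for $I_k$.

The function $\zeta$ is holomorphic where $u\neq0,\infty$. It is also holomorphic
at $c_\pm$, where $\lambda$ is a local coordinate and $\lambda\psi$ is holomorphic
and non-zero. Over $u=0$ we conjugate $B^-$ by $\diag(1,1,\lambda,\lambda)$, which
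makes it a polynomial in $u$ acting on $(\varphi,\chi)$. This vector is
holomorphic and non-zero there, after multiplication by $\mu$ in the case of
$c_\infty$. Hence $\zeta-i\nu/2$ is holomorphic over $u=0$. The expression
$\dot\chi_1/\chi_1-\zeta=i(B\psi)_3/\psi_3$ is a global meromorphic function on
$C$. For any holomorphic differential $\varpi$, the residue theorem therefore gives
\[
\Big(\sum_{j=1}^4\int^{c_j}\varpi\Big)^{\displaystyle\cdot}
=-\frac i2\sum_{u=0}\operatorname{Res}\,\nu\varpi .
\]
We evaluate the right-hand side by summing over the four values of $\mu$ above
$u$, using $\sum1/F_w=0$, $\sum w/F_w=2/u$ and $\sum1/(wF_w)=-2/f_3(u)$. The result
is
\begin{equation}
\sum_{j=1}^4\,(1,\ u_j,\ w_j)\,\frac{\dd u_j}{\mu_jF_w(u_j,w_j)}
=(2i\,\dd r_1,\ 2i\,\dd r_2,\ -i\,\dd t).
\label{abelprym}
\end{equation}
In particular the three vector fields are independent at every point of $\MM$, so
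$\MM$ is smooth of dimension three. Eq.(\ref{abelprym}) is not yet a Jacobi's
inversion problem of genus three, since it involves four points on a curve of
genus four.

\subsection{The complex torus as a double cover of the Prym variety}

The level set $\MM$ is preserved by the involution
\[
\iota:\ (\omega_1,\omega_2,\alpha_3,\beta_3)\mapsto
(-\omega_1,-\omega_2,-\alpha_3,-\beta_3),
\]
which conjugates $R$ by $\diag(-1,1,1)$. We show in Appendix~A that two distinct
points of $\MM$ have isomorphic bundles $\MN$ only if they are exchanged by
$\iota$. To separate such points, we use the nodal curve $C^\circ$ obtained by
identifying $c_+$ with $c_-$.

The eigenvectors $v_\pm$ at $c_\pm$ lie in $\C^2\times\{0\}$. They are orthogonal
with respect to $S_+$, because they belong to different eigenvalues of $S_-S_+$.
We normalize them by $v_\pm^TS_+v_\pm=1$, so that
$\det(v_+,v_-)^2=1/(b^2-a^2)$. Fixing once and for all one value of
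$\det(v_+,v_-)$ determines the pair up to a common sign. The identification of
$v_+$ with $v_-$ now turns $\MN$ into a line bundle $\MN^\circ$ on $C^\circ$. The
involution $\iota$ reverses the determinant, so it changes the sign of this
gluing. Hence $\MN^\circ$ determines the point of $\MM$.

At $c_\pm$ we have $\mu^{-4}\adj R=k_\pm v_\pm v_\pm^T$, where $k_\pm$ is the
value of $\mu^{-4}\tr(D\adj R)=\mu^{-4}F_u/(b^2-a^2)$. These numbers are constant
on $\MM$. By Eq.(\ref{prym}), the class of $\MN^\circ\otimes\sigma^*\MN^\circ$ is
therefore constant on $\MM$, and $\MN^\circ$ stays in one coset of the group
\[
A=\ker\big(1+\sigma:\ \Pic^0(C^\circ)\to\Pic^0(C^\circ)\big).
\]
The group $\Pic^0(C^\circ)$ is an extension of $\Jac(C)$ by the group $\C^*$ of
gluing constants, on which $\sigma$ acts trivially. Thus $A\to P$ is surjective
with kernel $\{\pm1\}$.

The group $A$ is connected. Indeed, it contains $\mathcal O(c-\sigma c)$ for every
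$c\ne c_\pm$, and this class is trivial when $\mu(c)=0$. For $c$ near $c_+$, the
divisor has the local equation $(\lambda-\lambda(c))/(\lambda+\lambda(c))$. This
function equals $-1$ at $c_+$, and tends to $1$ elsewhere as $c\to c_+$. So the
class tends to the gluing constant $-1$, which consequently lies in the identity
component.

We have shown that $A$ is an abelian threefold and that, after a choice of origin,
$\MN^\circ$ defines an injective morphism $\MM\to A$. Its differential is
invertible by Eq.(\ref{abelprym}). We conclude that $\MM$ is a Zariski open subset
of $A$, and that the double cover $A\to P$ is the quotient by $\iota$.

\section{Three flows Kowalevski gyrostat as the full genus three Jacobi's
inversion problem}

\subsection{The quartic curve}

Choose a root $u_0$ of $f_3$. It is non-zero because $\rho\ne0$. With $s=u-u_0$, we
define the constants $d_j,e_j,\kappa,\varepsilon$ by
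\begin{equation}
f_2(u)=d_2s^2+d_1s+u_0\kappa^2,\qquad
f_3(u)=e_3s^3+e_2s^2+e_1s,\qquad \varepsilon=e_1/\kappa^2 .
\label{taylor}
\end{equation}
We then introduce the matrix and the bilinear form
\begin{equation}
Q=\begin{pmatrix}
2(\kappa^2-d_1+\varepsilon)&-d_2&e_2&u_0\\
-d_2&0&e_3&1\\
e_2&e_3&0&-\varepsilon\\
u_0&1&-\varepsilon&0\end{pmatrix},\qquad
\langle V,W\rangle=V^TQW ,
\label{Q}
\end{equation}
with indices running from $0$ to $3$. We fix a square root $\delta$ of $\det Q$,
and assume
\begin{equation}
\kappa\neq0,\qquad \delta\neq0 .
\label{G2}
\end{equation}
For each $a,b,\rho$ satisfying (\ref{general}), this holds on a general level. In
fact, when only $H$ varies, $\kappa^2-2H$ and $\kappa^2-d_1$ are constant, and
$\det Q$ is a quadratic polynomial in $\varepsilon$ with leading coefficient
$d_2^2-4e_3=16a^2b^2$.

For $\xi=(\xi_0,\xi_1,\xi_2)$ we define
\begin{equation}
\Pi(\xi)=\big(2\xi_1(\kappa^2\xi_0-\xi_2),\ -\kappa^2\xi_0^2,\ \xi_2^2,\ \xi_1^2\big)^T,
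\qquad
\MK:\ \ \Phi(\xi)=\Pi(\xi)^TQ^{-1}\Pi(\xi)=0 .
\label{quartic}
\end{equation}
We use the affine coordinates $\xi=(1,X,Y)$. Appendix~B shows that the plane
quartic $\MK$ is smooth. It is therefore a non-hyperelliptic curve of genus three.

\subsection{Correspondence between the two curves}

To each $V\in\C^4$ we attach the conic $g_V(\xi)=V^T\Pi(\xi)$. For the vector
\[
V(s,w)=\Big(1,\ s,\ \frac sw,\ \frac{w-\kappa^2}{s}\Big)^T,
\]
direct expansion gives the two basic identities
\begin{equation}
\langle V,V\rangle=\frac{2F}{sw},\qquad
g_V(\xi)=\frac{(w\xi_1-s\xi_2)^2-\kappa^2w(\xi_1-s\xi_0)^2}{sw}.
\label{key}
\end{equation}
The first says that $V$ maps $E$ into the smooth quadric $\langle V,V\rangle=0$ in
$\PP^3$. The second says that, for $c=(u,\mu)\in C$, the conic is a pair of lines,
\begin{equation}
g_V=\frac{\ell_c\,\ell_{\sigma c}}{sw},\qquad
\ell_c(\xi)=w\xi_1-s\xi_2-\kappa\mu(\xi_1-s\xi_0),
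\label{lines}
\end{equation}
which meet at $\hat c=(1,s,w)$.

The determinant of an arbitrary conic $g_V$ is
$-\kappa^2(V_1V_2V_3-V_0^2V_1+\kappa^2V_0^2V_2)$. Its zeros with $V_0V_1V_2\ne0$
are the multiples of the vectors $V(s,w)$ with $sw\neq0$. Its other zeros on the
quadric are the four points
\begin{equation}
(0,1,0,0),\quad(0,0,1,0),\quad(0,0,0,1),\quad(2u_0,0,0,-Q_{00}).
\label{except}
\end{equation}
We will also need the identity
\begin{equation}
\det(V,W,V_s,V_w)=-\frac{g_W(\hat c)}{sw^2}\qquad(W\in\C^4),
\label{tangent}
\end{equation}
where $V=V(s,w)$ and $V_s,V_w$ are its partial derivatives. By Eq.(\ref{key}),
$V(s',w')^T\Pi(\hat c)$ vanishes to second order at $(s',w')=(s,w)$. So both sides
of Eq.(\ref{tangent}) vanish for $W=V,V_s,V_w$. For $W=(0,0,0,1)^T$ both equal
$-s/w^2$, which proves the identity.

The quadric carries two families of lines. We select the family of lines
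$\operatorname{span}(V,W)$ for which
\begin{equation}
\delta\,\det(V,W,V',V'')=\langle V,V'\rangle\langle W,V''\rangle
-\langle V,V''\rangle\langle W,V'\rangle\qquad(V',V''\in\C^4).
\label{ruling}
\end{equation}
The Gram determinant of the four vectors shows that every line on the quadric
satisfies this relation with $\delta$ or $-\delta$. A reflection exchanges the two
signs and the two families. For given $V$, Eq.(\ref{ruling}) is a linear system
for $W$.

The selected family is parametrized by $\PP^1$. We obtain maps $C\to\PP^1$ and
$\MK\to\PP^1$ by taking the line through $V(s,w)$ and the line through
$U(\xi)=Q^{-1}\Pi(\xi)$, respectively. The space $\operatorname{span}(V,W)$ is its
own orthogonal complement, so it contains $U(\xi)$ exactly when
$g_V(\xi)=g_W(\xi)=0$. Thus each fibre of $\MK\to\PP^1$ is the base scheme of a
pencil of conics. The pencil has no fixed component, since its base locus lies on
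the irreducible quartic $\MK$. A general fibre therefore consists of four distinct
points, no three of them collinear.

The six sides of this quadrangle form the three singular conics of the pencil. A
general line of the family avoids the points (\ref{except}). Hence the six sides
are the lines $\ell_c$ for the six points $c$ in the corresponding fibre of
$C\to\PP^1$, and $\sigma$ exchanges opposite sides. We define a correspondence
from $C$ to $\MK$ by
\begin{equation}
\Gamma(c)=\text{the two points of $\MK$ given by }\ \ell_c(\xi)=g_W(\xi)=0 ,
\label{Gamma}
\end{equation}
where $\operatorname{span}(V,W)$ is the selected line through $V=V(s,w)$. Its
transpose $\Gamma^t$ sends a vertex $\xi$ to the three sides through it. From the
quadrangle we read off
\begin{equation}
\Gamma\Gamma^t(\xi)=2\xi+(\text{a fibre of }\MK\to\PP^1),\qquad
(1+\sigma)\Gamma^t(\xi)=(\text{a fibre of }C\to\PP^1).
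\label{quad}
\end{equation}

At both $c_+$ and $c_-$, the vector $V/s$ takes the value $(0,1,0,0)^T$. So the map
$C\to\PP^1$ descends to $C^\circ$. By the second relation in (\ref{quad}), the
class of $\Gamma^t(\xi)$ on $C^\circ$ stays in one coset of $A$. A rational map
from a smooth curve to an abelian variety factors through the Jacobian, so we get
a homomorphism $\Jac(\MK)\to A$. Its composition with $A\to P$ is $\Gamma^t$.

The homomorphisms $\Gamma$ and $\Gamma^t$ of Jacobians are dual to each other
\cite[Ch.~11]{BL}, and $\Gamma\Gamma^t=2$ by the first relation in (\ref{quad}).
Hence $\Gamma^t:\Jac(\MK)\to P$ is an isogeny, and it pulls back the polarization
of type $(1,1,2)$ to one of type $(2,2,2)$. Its degree is $8/2=4$. It follows that
$\Jac(\MK)\to A$ is an isogeny of degree two.

\subsection{Transformation of the holomorphic differentials}

On $\MK$ we define $\eta$ by $\xi\times\dd\xi=\eta\,\nabla\Phi$. The vector
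$\xi\eta$ does not depend on the scale of $\xi$, and equals
$(1,X,Y)\,\dd X/\Phi_Y$. We compute its sum over the two points of $\Gamma(c)$ as a
general point $c$ moves on $C$.

Let $V,W$ be as in (\ref{Gamma}), and put
$\vartheta=\langle\dd V,W\rangle=-\langle V,\dd W\rangle$. At a point $\xi$ of
$\Gamma(c)$ we have $U(\xi)=k_1V+k_2W$ for some $k_1,k_2$, and so
$\nabla\Phi=2(k_1\nabla g_V+k_2\nabla g_W)$. Differentiating
$g_V(\xi)=g_W(\xi)=0$ gives $\nabla g_V\cdot\dd\xi=-k_2\vartheta$ and
$\nabla g_W\cdot\dd\xi=k_1\vartheta$. Therefore
\begin{equation}
(\nabla g_V\times\nabla g_W)\times\dd\xi=-\tfrac12\vartheta\,\nabla\Phi .
\label{t1}
\end{equation}
We parametrize the line $\ell_c=0$ by $\xi=(1,0,\kappa\mu)+\tau\hat c$, and denote
by $g(\tau)$ the restriction of $g_W$. On this line
$\nabla\ell_c=\hat c\times\xi$ and $\ell_{\sigma c}=-2\kappa\mu s$, so
$\nabla g_V=-(2\kappa/\mu)\,\hat c\times\xi$. At a root of $g$ we obtain
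$\nabla g_V\times\nabla g_W=-(2\kappa/\mu)\,g'(\tau)\,\xi$, and Eq.(\ref{t1}) gives
$\eta=\mu\vartheta/(4\kappa g'(\tau))$. The quadratic $g$ has leading coefficient
$g_W(\hat c)$, which is non-zero because $\hat c$ is not a vertex of the
quadrangle. Summing over its two roots, we find
\begin{equation}
\sum_{\xi\in\Gamma(c)}\xi\,\eta=\frac{\mu\,\vartheta}{4\kappa\,g_W(\hat c)}\,\hat c .
\label{t2}
\end{equation}

It remains to find $\vartheta$. On $E$, Eq.(\ref{key}) gives
$\langle V,V_s\rangle=F_u/(sw)$ and $\langle V,V_w\rangle=F_w/(sw)$, while
$\dd V=(F_wV_s-F_uV_w)\,\dd u/F_w$. We now put $V'=V_s$, $V''=V_w$ in
Eq.(\ref{ruling}) and use Eq.(\ref{tangent}). This yields
\[
\vartheta=-sw\,\delta\det(V,W,V_s,V_w)\frac{\dd u}{F_w}
=\frac{\delta\,g_W(\hat c)}{w}\,\frac{\dd u}{F_w}.
\]
Eq.(\ref{t2}) thus becomes the identity
\begin{equation}
\sum_{\xi\in\Gamma(c)}(1,\ X,\ Y)\,\frac{\dd X}{\Phi_Y}
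=\frac{\delta}{4\kappa}\,(1,\ u-u_0,\ w)\,\frac{\dd u}{\mu F_w}.
\label{trace}
\end{equation}

\subsection{The inversion problem}

We lift a motion on $\MM\subset A$ to the double cover $\Jac(\MK)$, and represent
the lifted point by a divisor $\Xi=\sum_{j=1}^3(X_j,Y_j)$ on $\MK$. By
construction, the class of $\Gamma^t(\Xi)-(c_1+\dots+c_4)$ is constant. Applying
$\Gamma$, we see that the class of $2\,\Xi-\Gamma(c_1+\dots+c_4)$ is constant.
Combining this with Eqs.(\ref{abelprym}) and (\ref{trace}), we arrive at our first
result.

\begin{theorem}\label{thm1}
Assume $ab(a^2-b^2)\rho\ne0$. Let $\MM$ be a non-empty complex level set of
$H,I_1,I_2$ which satisfies {\rm(\ref{G1})} and {\rm(\ref{G2})}, as a general
level does. Then the quartic $\MK$ of Eq.{\rm(\ref{quartic})} is smooth, $\MM$ is a
Zariski open subset of an abelian threefold $A$, and there are isogenies
\[
\Jac(\MK)\xrightarrow{\ 2:1\ }A\xrightarrow{\ 2:1\ }P=A/\iota .
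\]
In particular, all components of $\omega,\alpha,\beta$ are rational symmetric
functions of three points $(X_j,Y_j)$ of $\MK$. In terms of these points, the three
flows are the full genus three Jacobi's inversion problem
\begin{equation}
\begin{aligned}
\sum_{j=1}^3\frac{\dd X_j}{\Phi_Y(X_j,Y_j)}&=\frac{i\delta}{4\kappa}\,\dd r_1,\\
\sum_{j=1}^3\frac{X_j\,\dd X_j}{\Phi_Y(X_j,Y_j)}&=\frac{i\delta}{4\kappa}\,(\dd r_2-u_0\,\dd r_1),\\
\sum_{j=1}^3\frac{Y_j\,\dd X_j}{\Phi_Y(X_j,Y_j)}&=-\frac{i\delta}{8\kappa}\,\dd t .
\end{aligned}
\label{jacobi}
\end{equation}
\end{theorem}

There is also a direct construction of three points from the dynamical variables,
in the manner of Kowalevski's $s_1,s_2$. We find $c_1,\dots,c_4$ from
Eq.(\ref{four}), and the eight points $\Gamma(c_1+\dots+c_4)$ from
Eq.(\ref{Gamma}). We draw a plane cubic through these and one fixed point of $\MK$.
It meets $\MK$ in three further points, whose divisor class is a constant minus
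$2\,\Xi$. At a general point of $\MM$ this class is non-special, so the three points
are uniquely determined, and their symmetric functions are rational on $\MM$. They
satisfy Eq.(\ref{jacobi}) with the right-hand sides multiplied by $-2$.

\section{Non-existence of a hyperelliptic inversion problem}

Infinitely many Jacobians can be isogenous to $A$, so Theorem~\ref{thm1} alone does
not exclude a hyperelliptic one. To decide this, we let the parameters vary. Let
$\MS\subset\C^6$ be the connected open set of $(a,b,\rho,H,I_1,I_2)$ defined by
(\ref{general}) and (\ref{G1}). ``Very general'' will mean outside a countable
union of analytic subsets of smaller dimension. We use three known results.
\begin{enumerate}
\item[(i)] A double cover of a genus one curve with six branch points is
determined by its polarized Prym variety~\cite{Ikeda}.
\item[(ii)] The polarized abelian threefolds with $\End\ne\Z$ lie on countably
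many subvarieties of the moduli space, each of dimension at most four. The
non-simple ones have at most $1+3$ moduli, and the simple ones have at most
three~\cite[Ch.~9]{BL}.
\item[(iii)] Let $\mathcal Y$ be a very general hyperelliptic curve of genus
three, and let $\mathcal Y'$ be any hyperelliptic curve of genus three. If there is
an isogeny $\Jac(\mathcal Y')\to\Jac(\mathcal Y)$, then
$\mathcal Y'\cong\mathcal Y$ and the isogeny is multiplication by an
integer~\cite[Theorem~1.1]{NP}.
\end{enumerate}

\subsection{Number of moduli}

Suppose that the cover $C\to E$ is given. There are finitely many ways to label its
branch points. A labelling determines the divisor of $w$, and so determines $w$ up
to a factor. It also determines $u$ up to a factor, because on $E$ this function has
simple poles at $\pi(c_\pm)$, no other pole, and a zero at $\pi(c_\infty)$. The
condition $uw=1$ at $c_\infty$ leaves only one free factor. The functions $u,w$
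determine $F$, and $F$ determines the point of $\MS$ up to finitely many choices.

Hence the covers depend on at least five moduli, and by (i) so do the varieties $P$.
By (ii), we have $\End P=\Z$ at a very general point of $\MS$. At such a point $A$ is
not isomorphic to $P$, since otherwise $P$ would have an endomorphism of degree two.

\subsection{Monodromy of the period lattice}

The group $\pi_1(\MS)$ acts on $\Lambda=H_1(P,\Z)$ and preserves the alternating
form of the polarization. We write $\Lambda'^{\vee}$ for the dual of a lattice
$\Lambda'\subset\Lambda\otimes\mathbb Q$ with respect to this form. We call
$\Lambda'$ \emph{principal} if $\Lambda'^\vee$ is a rational multiple of $\Lambda'$.
Let us show that no principal lattice is invariant under $\pi_1(\MS)$.

We use the description of the points of order two in~\cite{Mumford}. The kernel
$\Lambda^\vee/\Lambda$ of the polarization is
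$\mathcal V_0=\pi^*\Jac(E)[2]$. The quotient $P[2]/\mathcal V_0$ is the group of
even subsets of the six branch points, modulo complements. Each class has a unique
representative which contains an even number of the points over $\mu=0$. The three
points over $\mu=\infty$ are not permuted by the monodromy. Therefore
$\Lambda/2\Lambda\cong P[2]$ has a filtration with quotients $\mathcal V_0$,
$\mathcal V_1$ and two trivial modules $\mathbb F_2$, where $\mathcal V_1$ is the
group of even subsets of the roots of $f_3$.

A family of polynomials with fixed non-zero extreme coefficients and free middle
coefficients has the full symmetric group as monodromy, because the ordered roots
with a given product form an irreducible variety. This applies to $f_3$. It also
applies to $f_4$, whose roots are the branch points of $E$ over the $u$-line. Thus
the monodromy permutes transitively the three non-zero elements of $\mathcal V_1$,
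and also those of $\mathcal V_0$. Both modules are simple. They are self-dual,
since ${\rm GL}(2,\mathbb F_2)={\rm Sp}(2,\mathbb F_2)$.

We now tensor all lattices with the $2$-adic integers. For invariant lattices
$\Lambda_1\supset\Lambda_2$, let $[\Lambda_1:\Lambda_2]$ be the formal sum of the
composition factors of $\Lambda_1/\Lambda_2$. We extend this symbol additively to
all pairs of invariant lattices. Only the self-dual modules
$\mathcal V_0,\mathcal V_1,\mathbb F_2$ occur, so
$[\Lambda_2^\vee:\Lambda_1^\vee]=[\Lambda_1:\Lambda_2]$. Additivity also gives
$[\Lambda_1:2\Lambda_1]=[\Lambda:2\Lambda]$. If $\Lambda'$ were invariant with
$\Lambda'^\vee=2^{-k}\Lambda'$, we would have
\begin{align*}
\mathcal V_0=[\Lambda^\vee:\Lambda]
&=[\Lambda^\vee:\Lambda'^\vee]+[\Lambda'^\vee:\Lambda']+[\Lambda':\Lambda]\\
&=2[\Lambda':\Lambda]+k\,(\mathcal V_0+\mathcal V_1+2\,\mathbb F_2).
\end{align*}
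Modulo two, this says $\mathcal V_0\equiv0$ for even $k$, and
$\mathcal V_1\equiv0$ for odd $k$. Both are impossible in the free abelian group on
the simple modules. So there is no invariant principal lattice.

\subsection{Exclusion of hyperelliptic Jacobians}

On the universal cover $\widetilde\MS$, the space $\Lambda\otimes\mathbb Q$ is
constant. Each principal lattice $\Lambda'$ defines a holomorphic family
$P_{\Lambda'}$ of principally polarized threefolds isogenous to $P$. Where
$\End P=\Z$, the polarization of $P$ is unique up to a factor, so every Jacobian
isogenous to $P$ is one of the $P_{\Lambda'}$. For each of the countably many
$\Lambda'$, the points where $P_{\Lambda'}$ lies in the closure of the hyperelliptic
locus form a closed analytic subset of $\widetilde\MS$.

Suppose that this subset is all of $\widetilde\MS$ for some $\Lambda'$. By applying
deck transformations, the same holds for $\gamma\Lambda'$ for every monodromy
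transformation $\gamma$. At a very general point, $P_{\Lambda'}$ and
$P_{\gamma\Lambda'}$ are simple, so both are Jacobians of smooth hyperelliptic
curves. These curves are very general, because our family has at least five moduli
and the hyperelliptic locus is irreducible of dimension five. An integer multiple of
the identity of $\Lambda\otimes\mathbb Q$ gives an isogeny between the two
Jacobians. By (iii), $\gamma\Lambda'$ is a rational multiple of $\Lambda'$. Since
$\det\gamma=1$, we get $\gamma\Lambda'=\Lambda'$ for all $\gamma$, contrary to the
previous subsection. All these analytic subsets are therefore proper, and we have
proved our second result.

\begin{theorem}\label{thm2}
For very general $(a,b,\rho,H,I_1,I_2)$, the complex torus $A$ of the Kowalevski
gyrostat in two fields is not isomorphic to the Prym variety $P$, and it is not
isogenous to the Jacobian of any hyperelliptic curve.
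\end{theorem}

A proper analytic subset meets the real parameters in a set of measure zero. Since
$H,I_1,I_2$ are independent, the theorem applies to almost all real fields, rotors
and initial conditions.

On such a level, no algebraic change of variables, even a multivalued one, turns the
three flows into a full Jacobi's inversion problem on a hyperelliptic curve
$\mathcal Y$ of genus three. Indeed, its graph would be a three-dimensional algebraic
subvariety of $A\times\Jac(\mathcal Y)$ which is locally the graph of an invertible
affine map. It would be a translate of an abelian subvariety isogenous to both
factors.

\section{Summary and Discussions}

First, we wrote the three flows of the Kowalevski gyrostat in two fields in Lax form,
and identified the complex torus with a connected double cover of the Prym variety.
The conjecture of~\cite{FGN} becomes correct after division by the involution
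$\iota$.

Next, we showed that the three flows are the full genus three Jacobi's inversion
problem (\ref{jacobi}) on the quartic (\ref{quartic}). This is the counterpart of the
genus two result of~\cite{HST} for the general system with this Lax matrix. We also
showed that a hyperelliptic curve of genus three cannot be used in general. The same
Sp(4,$\mathbb{R}$) Lax matrix thus leads to genus two hyperelliptic functions for the
classical top, and to non-hyperelliptic genus three functions for the gyrostat in two
fields. The Lie algebra of a Lax pair does not by itself fix the genus or the type of
the curve.

Our formulas assume (\ref{general}), and we have not studied their degeneration to
the classical top. Theorem~\ref{thm2} does not exclude hyperelliptic curves on special
levels, nor a hyperelliptic Jacobian of higher genus having $A$ as a factor. It would
be interesting to write $\omega,\alpha,\beta$ in closed form with the theta functions
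of $\MK$.

\appendix
\section{Points with the same eigenvector bundle}

For a smooth spectral curve, the eigenvector bundle determines the polynomial matrix
$T(\mu)$ up to constant conjugation~\cite{Beauville2}. So let two points of $\MM$
satisfy $\tilde T=g^{-1}Tg$. We have $DT(\mu)=T(-\mu)^TD$, and the same relation holds
with tildes. Hence $\tilde D^{-1}g^TDg$ commutes with every $\tilde T(\mu)$. It is a
scalar because $C$ is irreducible, and after rescaling $g$ we have $\tilde R=g^TRg$.

The coefficient of $\mu^2$ in $R$ is $-\diag(S_-^{-1},0)$. Therefore $g$ preserves the
third axis and its $D$-orthogonal complement. Changing the sign of $g$ if necessary,
we have
\[
g=\diag(h,1),\qquad \tilde S_+=h^TS_+h,\qquad \tilde S_-^{-1}=h^TS_-^{-1}h .
\]
Define $\Delta$ by $\tilde m=h^T(m+\Delta S_-)(h^T)^{-1}$. The upper right block of
Eq.(\ref{R}) gives $h\mathbf j=\mathbf j$ and $\Delta\mathbf j=0$. The coefficient of
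$\mu$ in the upper left block gives $\Delta=\Delta^T$. Thus $\Delta=\diag(k,0)$ and
$(h^T)^{-1}\mathbf j=(l,1)^T$ for some $k,l$. The constant term of the upper left block
gives
\[
\Delta m^T+m\Delta+\Delta S_-\Delta+(h^T)^{-1}Jh^{-1}-J=0,
\]
that is, $l=-kp$ and $k^2(x_1+p^2)=2\rho k$. On the other hand,
$\tilde m_{11}=-\rho+kx_1-lp$ must equal $-\rho$, so $k(x_1+p^2)=0$. Since $\rho\neq0$,
we get $k=l=0$. Finally, $\det\tilde S_+=\det S_+\neq0$ gives $h=\diag(\pm1,1)$. The two
points therefore coincide or are exchanged by $\iota$.

\section{Smoothness of the quartic}

Suppose that $\nabla\Phi(\xi)=0$ with $\xi\ne0$, and put $U=Q^{-1}\Pi(\xi)\neq0$. Then
$\langle U,U\rangle=\Phi(\xi)=0$ and $2\nabla g_U(\xi)=\nabla\Phi(\xi)=0$. So $U$ lies on
the quadric, and the conic $g_U$ is singular at $\xi$. Up to a factor, $U$ is either
$V(s,w)$ with $sw\ne0$, or one of the points (\ref{except}). In each case we compare
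$QU$ with $\Pi(\xi)$, to which it is proportional.
\begin{enumerate}
\item[1)] $U=V(s,w)$. The two lines in Eq.(\ref{lines}) are distinct, so $\xi$ is
proportional to $\hat c$. By Eq.(\ref{tangent}),
$\langle V,V\rangle=\langle V,V_s\rangle=\langle V,V_w\rangle=0$. Hence $F=F_u=F_w=0$,
whereas $E$ is smooth.
\item[2)] $U=(0,1,0,0)$. Here $\xi_0=0$, so $\Pi_0^2=4\Pi_2\Pi_3$. This gives
$d_2^2=4e_3$, that is, $ab=0$.
\item[3)] $U=(0,0,1,0)$. Here $\xi_2=0$, so $\Pi_0^2=-4\kappa^2\Pi_1\Pi_3$. This gives
$e_2^2=4e_1e_3$, so $f_3$ has a double root.
\item[4)] $U=(0,0,0,1)$. Here $\xi_1=0$, so $\Pi_0=0$. But $(QU)_0=u_0\neq0$.
\item[5)] $U=(2u_0,0,0,-Q_{00})$. The conic is the union of $\xi_1=0$ and another line,
so $\Pi_3=0$ at its vertex. But $(QU)_3=2u_0^2\ne0$.
\end{enumerate}
Every case contradicts our assumptions, so $\MK$ is smooth.

\end{document}
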